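\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\pr}{\mathbb{P}}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Res}{Res}

\title{Positivity of relative hypersurfaces from one example}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Barja and Stoppino on $f$-positivity and the slope inequality for hypersurfaces in a projective bundle over a curve. The theorem reduces to the case of a multiple hyperplane, where all the signs can be read off. We also deduce their instability theorem and their bound on the log canonical threshold.
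\end{abstract}

\section{Introduction and discussion of the proof}

All schemes are defined over $\mathbb C$. Fix a smooth projective curve $B$ and a vector bundle $\cE$ on it, of rank $r\geq 3$, degree $d$ and slope $\mu=d/r$. Write $\pi\colon \pr=\pr_B(\cE)\to B$ for the bundle of its rank one quotients. A \emph{relative hypersurface} is an effective divisor
\[
X\in|\cO_\pr(k)\otimes\pi^*\cM^{-1}|,
\]
where $k\geq1$ and $\cM$ is a line bundle of degree $y$ on $B$. It has dimension $n=r-1$. We denote its projection by $f\colon X\to B$ and a general fibre by $F$.

A line bundle $\cL$ on $X$ is called \emph{$f$-positive} \cite{BS14} when the number
\[
e(\cL):=\cL^n-n\,\frac{\cL_{|F}^{\,n-1}}{h^0(F,\cL_{|F})}\,\deg f_*\cL
\]
is non-negative. For the relative dualizing sheaf $\omega_f$, whose class is written $K_f$, the condition $e(\omega_f)\geq0$ is the \emph{slope inequality}. Our purpose is to reprove the following result.\footnote{Numbers of statements in \cite{BS} refer to the arXiv version. The exponent $r$ of $K_f$ in its Theorem 1.2 is a misprint for $r-1$, as its Theorem 2.4 shows.}

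\begin{theorem}[{Barja--Stoppino \cite[Theorem 1.2]{BS}}]\label{main}
Let $X$ be a relative hypersurface.
\begin{enumerate}
\item For $k>r$, the following conditions are equivalent:
\begin{enumerate}
\item $f$ satisfies the slope inequality;
\item $K_f^{r-1}\geq0$ and $\deg f_*\omega_f\geq0$;
\item $y/k\leq\mu$.
\end{enumerate}
\item For $k\geq2$ and each $h\geq1$, the sheaf $\cO_X(h)$ is $f$-positive exactly when $y/k\leq\mu$.
\end{enumerate}
\end{theorem}

The proof in \cite{BS} computes every invariant in closed form. The second part then comes down to the positivity of
\begin{equation}\label{alpha}
\alpha(h,k)=h\binom{h+r-1}{r-1}-\bigl(h+k(r-1)\bigr)\binom{h-k+r-1}{r-1}.
\end{equation}
This is shown by separating the cases $h<k$ and $h\geq k$, expanding in factorials, and proving an inequality between products by induction on $k$. Related computations were later made for complete intersections \cite{BSci,BS24} and for hypersurfaces in weighted projective spaces \cite{CTV}.

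The proof in Section \ref{sec-inv} needs no binomial identity, estimate or induction. The invariants are linear in $(d,y)$ and do not change when $\cE$ is twisted by a line bundle. So each of them is a universal constant times $\mu-y/k$, and one example determines the sign of the constant. As $X$ need not be reduced, we may take the example $x_1^k=0$. There $\cO_X(h)$ has top self-intersection zero, and its direct image is a sum of line bundles indexed by monomials.

Both ingredients are familiar. The invariance of $e$ under twisting goes back to Cornalba and Harris \cite{CH}, and is used in \cite[Remark 2.10]{BS} to relate the two parts of the theorem. Finding universal coefficients on a test family is a standard method in moduli theory \cite{HM}. What we add is the observation that this one non-reduced family settles the whole of Theorem \ref{main}.

\medskip

Barja and Stoppino draw the following geometric conclusions. For $b\in B$, put $\Sigma_b=\pi^{-1}(b)$ and $F_b=f^{-1}(b)$.

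\begin{theorem}[{\cite[Theorems 1.3--1.5]{BS}}]\label{geom}
Suppose that $y/k>\mu$, and let $b$ be any point with $\Sigma_b\not\subset X$. Then
\[
\lct(\Sigma_b,F_b)<\frac rk\qquad\text{and}\qquad \lct(\pr,X)<\frac rk .
\]
If $k\geq2$, then $F_b$ and $X$ are singular, and $F_b$ is Chow unstable with respect to $\cO_{F_b}(h)$ for all $h\geq1$.
\end{theorem}

Their deduction quotes the theorem of Cornalba--Harris and Bost \cite{CH,Bost} and a criterion of Lee \cite{Lee}. In Section \ref{sec-inst} we prove Theorem \ref{geom} without quoting either, since for hypersurfaces the underlying arguments are short. The ideas of that section are known and are credited there. It is not used in the proof of Theorem \ref{main}.

\section{Signs of the invariants of relative hypersurfaces}\label{sec-inv}

\begin{assumption}
The divisor $X$ is arbitrary: it may be reducible or non-reduced, and it may contain fibres of $\pi$. The degree of a coherent sheaf on $B$ is the degree of its determinant, so it is additive in exact sequences. We put $\sym^j\cE=0$ for $j<0$.
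\end{assumption}

\begin{remark}\label{standard}
We collect the standard formulas for a divisor in a projective bundle. Let $H$ be the class of $\cO_\pr(1)$ and $\Sigma$ that of a fibre of $\pi$. From $H^r=d$, $H^{r-1}\Sigma=1$, $\Sigma^2=0$ and $X\equiv kH-y\Sigma$ we get
\begin{equation}\label{int}
\cO_X(h)^n=h^n(kd-y),\qquad \cO_F(h)^{n-1}=kh^{n-1}.
\end{equation}
Since $r\geq3$, we have $R^1\pi_*\cO_\pr(h-k)=0$. Multiplication by the equation of $X$ therefore gives an exact sequence
\begin{equation}\label{seq}
0\longrightarrow\sym^{h-k}\cE\otimes\cM\longrightarrow\sym^h\cE\longrightarrow f_*\cO_X(h)\longrightarrow0 .
\end{equation}
Here $\sym^j\cE$ has slope $j\mu$ for $j\geq 0$, and its rank depends only on $r$ and $j$. Adjunction gives
\begin{equation}\label{adj}
\omega_f\cong\cO_X(k-r)\otimes f^*(\det\cE\otimes\cM^{-1}).
\end{equation}
Finally, if $\cA$ is a line bundle of degree $t$ on $B$, then
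\begin{equation}\label{twist}
\begin{aligned}
(\cL\otimes f^*\cA)^n&=\cL^n+nt\,\cL_{|F}^{\,n-1},\\
\deg f_*(\cL\otimes f^*\cA)&=\deg f_*\cL+t\,h^0(F,\cL_{|F}).
\end{aligned}
\end{equation}
Hence $e(\cL\otimes f^*\cA)=e(\cL)$. In particular $e(\omega_f)=e(\cO_X(k-r))$ for $k>r$.
\end{remark}

\subsection{Slope inequality and $f$-positivity of $\cO_X(h)$}

By the last equality, the next statement contains both parts of Theorem \ref{main}. It also gives their versions with strict inequalities.

\begin{theorem}\label{signs}
Let $k\geq2$ and $h\geq1$. Then $e(\cO_X(h))$ is a positive multiple of $\mu-y/k$. If $k>r$, so are $K_f^n$ and $\deg f_*\omega_f$.
\end{theorem}

We first show that it is enough to look at one hypersurface.

\begin{lemma}\label{linear}
Each of these three invariants has the form $c\,(\mu-y/k)$, with a constant $c$ depending only on $r$, $k$ and $h$.
\end{lemma}

\begin{proof}
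Fix $r,k,h$. By \eqref{int} and \eqref{seq}, the numbers $\cO_F(h)^{n-1}$ and $h^0(F,\cO_F(h))$ are constants, while $\cO_X(h)^n$ and $\deg f_*\cO_X(h)$ are fixed linear forms in $(d,y)$. So $e(\cO_X(h))$ is a fixed linear form in $(d,y)$. By \eqref{adj} and \eqref{twist} with $t=d-y$, the same holds for $K_f^n$ and $\deg f_*\omega_f$.

Now replace $(\cE,\cM)$ by $(\cE\otimes\cA,\cM\otimes\cA^k)$, where $\deg\cA=1$. The fibration $f$ stays the same and $\cO_X(1)$ is twisted by $f^*\cA$, so the three invariants are unchanged. But $(d,y)$ becomes $(d+r,y+k)$. Thus the three forms vanish at $(r,k)$, which means that they are multiples of $d/r-y/k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{signs}]
By the lemma, it suffices to find one $X$, with the given $r$ and $k$, for which $\mu-y/k$ and the invariants are all negative. Take
\[
B=\pr^1,\qquad \cE=\cO(1)\oplus\cO^{\oplus n},\qquad \cM=\cO(k),\qquad X=\{x_1^k=0\},
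\]
where $x_1,\dots,x_r$ are the fibre coordinates given by the summands of $\cE$. Here $d=1$ and $y=k$, so $\mu-y/k=1/r-1<0$.

By \eqref{int} we have $\cO_X(h)^n=0$. By \eqref{seq}, the direct image has one summand for each monomial $x^a=x_1^{a_1}\cdots x_r^{a_r}$ of degree $h$ not divisible by $x_1^k$:
\[
f_*\cO_X(h)=\bigoplus_{|a|=h,\ a_1<k}\cO(a_1).
\]
No summand has negative degree. Since $k\geq2$, the monomial $x_1x_2^{h-1}$ occurs, and it contributes $\cO(1)$. Hence $\deg f_*\cO_X(h)>0$, and so $e(\cO_X(h))<0$.

If $k>r$, then $\omega_f=\cO_X(k-r)\otimes f^*\cO(1-k)$. This is a negative twist of a relatively ample bundle with top self-intersection zero, so $K_f^n<0$ by \eqref{twist}. Moreover $f_*\omega_f$ is a non-empty sum of bundles $\cO(a_1+1-k)$ with $a_1\leq k-r$, so $\deg f_*\omega_f<0$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}
The example also gives the constant. Let $\bar a$ be the mean exponent of $x_1$ in the monomials of degree $h$ not divisible by $x_1^k$. In the example $e(\cO_X(h))=-nkh^{n-1}\bar a$ and $kd-ry=-nk$. Therefore every relative hypersurface satisfies
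\[
e(\cO_X(h))=h^{r-2}\,\bar a\,(kd-ry).
\]
Comparing the coefficients of $y$ on the two sides shows that the number $\alpha(h,k)$ in \eqref{alpha} is $r$ times the sum of these exponents, which explains why it is positive. The formula is valid for $k=1$ too. Then $\bar a=0$, so $e(\cO_X(h))=0$ for all $h$ and $y$.
\end{remark}

\section{Instability and singularities of the fibres}\label{sec-inst}

Let $s\in H^0(B,\sym^k\cE\otimes\cM^{-1})$ be the equation of $X$. Its value $s_b$ at a point $b$ is the equation of $F_b$, and it is non-zero exactly when $\Sigma_b\not\subset X$. Theorem \ref{geom} is the union of Theorems \ref{chow} and \ref{lct} below.

\subsection{Chow instability}

A vector in a representation of $SL_N$ is \emph{unstable} if all homogeneous invariant polynomials of positive degree vanish on it. A polarized scheme is \emph{Chow unstable} if the Chow form of its cycle, embedded by the complete linear system, is unstable.

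\begin{theorem}\label{chow}
Let $k\geq2$, $y/k>\mu$ and $s_b\neq0$. Then $(F_b,\cO_{F_b}(h))$ is Chow unstable for all $h\geq1$.
\end{theorem}

The following lemma is the mechanism of \cite{CH} and \cite{Bost}. Its application to the section $s$ is also contained in the comparison of heights by Mordant \cite{Mor}, whose intersection-theoretic height is the number $k\mu-y$.

\begin{lemma}\label{null}
Let $\cW$ be a vector bundle and $\Lambda$ a line bundle on $B$, and let $\sigma$ be a section of $(\sym^p\cW)^{\otimes q}\otimes\Lambda$, with $p,q\geq1$. If $pq\,\mu(\cW)+\deg\Lambda<0$, then $\sigma_b$ is unstable under $SL(\cW_b)$ for every $b\in B$.
\end{lemma}

\begin{proof}
Let $N$ be the rank of $\cW$, and let $I\neq0$ be a homogeneous $SL_N$-invariant of degree $m>0$ on $(\sym^p\mathbb C^N)^{\otimes q}$. A scalar matrix $t$ multiplies $I$ by $t^{mpq}$. Hence $N$ divides $mpq$, and $I(gv)=(\det g)^{mpq/N}I(v)$ for all $g\in GL_N$. So $I(\sigma)$ is a global section of $(\det\cW)^{mpq/N}\otimes\Lambda^m$. This line bundle has negative degree, and thus $I(\sigma)=0$.
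\end{proof}

We also use the classical resultant $\Res(g_0,g_1,\dots,g_n)$ of forms of degrees $k,h,\dots,h$ in $n+1$ variables; see \cite[Chapter 13]{GKZ} and \cite{Jou}. It is a polynomial in their coefficients with the following properties.
\begin{itemize}
\item It vanishes exactly when the forms have a common zero in $\pr^n$.
\item It is homogeneous of degree $h^n$ in $g_0$, and of degree $p=kh^{n-1}$ in each of $g_1,\dots,g_n$.
\item It is multiplicative in $g_0$, and it does not change when a multiple of $g_0$ is added to another $g_i$.
\item A linear substitution $A$ of the variables multiplies it by $(\det A)^{kh^n}$.
\end{itemize}
It follows that $\Res(s_b,\cdot,\dots,\cdot)$ is a polynomial on $H^0(F_b,\cO_{F_b}(h))^n$ and is the Chow form of $(F_b,\cO_{F_b}(h))$. Indeed, for irreducible $s_b$ the two polynomials have the same zeros and the same degree, and both are multiplicative in $s_b$.

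\begin{proof}[Proof of Theorem \ref{chow}]
Removing the vertical components of $X$ can only increase $y$, and it does not change $F_b$. So we may assume that $s$ vanishes nowhere. By \eqref{seq}, $\cV=f_*\cO_X(h)$ is then a vector bundle with fibre $H^0(F_b,\cO_{F_b}(h))$ at $b$. The properties above show that $\Res(s,\cdot,\dots,\cdot)$ is a section of
\[
(\sym^p\cV^\vee)^{\otimes n}\otimes\Lambda,\qquad \Lambda=(\det\cE)^{kh^n}\otimes\cM^{-h^n}.
\]
By \eqref{int} and Theorem \ref{signs},
\[
pn\,\mu(\cV^\vee)+\deg\Lambda=h^n(kd-y)-nkh^{n-1}\mu(\cV)=e(\cO_X(h))<0 .
\]
Lemma \ref{null} now applies.
\end{proof}

\subsection{Log canonical thresholds}

The passage from an unstable equation to a weighted blow-up in the next proof is the one used for plane curves by Hacking \cite{Hac} and by Kim and Lee \cite{KL}; see also \cite{Lee}.

\begin{theorem}\label{lct}
Let $y/k>\mu$ and $s_b\neq0$. Then $\lct(\Sigma_b,F_b)<r/k$ and $\lct(\pr,X)<r/k$. If $k\geq2$, then $F_b$ and $X$ are singular.
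\end{theorem}

\begin{proof}
Since $k\mu-y<0$, Lemma \ref{null} shows that the form $s_b$ is unstable. If $k\geq2$, its discriminant therefore vanishes, and $F_b$ is singular. This applies to a general fibre, so $X$ is singular by generic smoothness.

By the Hilbert--Mumford criterion \cite[Theorem 2.1]{MFK}, there are coordinates $x_1,\dots,x_r$ on $\Sigma_b$ and rational weights $w_i$ of sum zero such that $\sum a_iw_i>0$ for every monomial $x^a$ of $s_b$. These inequalities are strict, so after a perturbation and a reordering we may assume that $w_1>\dots>w_r$. Then $w_r<0$. Rescale so that the numbers $v_i=w_i-w_r$, for $i\leq n$, are coprime positive integers.

In the chart $x_r=1$, blow up the origin with weights $v_1,\dots,v_n$. The exceptional divisor has log discrepancy $\sum v_i=-rw_r$. The order of $F_b$ along it is the minimum, over the monomials of $s_b$, of
\[
\sum_{i\leq n}a_iv_i=\sum_{i\leq r}a_iw_i-kw_r>-kw_r .
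\]
The log canonical threshold is at most the log discrepancy divided by this order. Hence $\lct(\Sigma_b,F_b)<r/k$.

Finally, for general $b$, generic smoothness shows that a log resolution of $(\pr,X)$ restricts to a log resolution of $(\Sigma_b,F_b)$. The divisors meeting the fibre keep their discrepancies and multiplicities. Thus $\lct(\pr,X)\leq\lct(\Sigma_b,F_b)<r/k$.
\end{proof}

\begin{remark}
The condition $k\geq2$ is not written in \cite[Theorems 1.3--1.5]{BS}, but the last sentence of Theorem \ref{geom} requires it. For $k=1$ the example of Section \ref{sec-inv} has $y/k>\mu$, while $X=\pr^1\times\pr^{n-1}$ is smooth. The Chow form of its fibre $(\pr^{n-1},\cO(1))$ is the determinant, which is semistable.
\end{remark}

\end{document}
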